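\documentclass[11pt,preprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{m_{H^\pm}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Upper Limits on the Charged Higgs Mass beyond Two Doublets: The $H^\pm\to W^\pm A$ Channel in Any Renormalizable Higgs Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work derives an upper limit on the mass of a charged Higgs boson that is independent of the number of scalar fields and of the parameters of their potential. We assume only tree-level unitarity and that the electroweak vacuum is the global minimum of a renormalizable potential. Let $c$ be the $H^\pm W^\mp A$ coupling of a neutral scalar $A$, in units of its value in the Two Higgs Doublet Model (2HDM). For any number of doublets and singlets in the alignment limit, we find $c\,|\mc-m_A|\le 868$ GeV, and an explicit potential shows that this number cannot be lowered. Without alignment the limit is $873$ GeV. For arbitrary multiplets it is $898$ GeV with alignment and $944$ GeV without. A 100 GeV scalar with the 2HDM coupling therefore requires a charged Higgs below 1 TeV in every aligned Higgs sector. We also obtain the largest possible $H^\pm\to W^\pm A$ width of a heavy charged Higgs in aligned doublet-singlet models, $0.247\,\mc$, so that this channel can exceed $H^-\to b\bar t$ at any mass accessible to the FCC-hh.
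\end{abstract}
\maketitle

\section{Introduction}
The Standard Model (SM) breaks the electroweak symmetry with a single scalar doublet, and the 125 GeV boson found at the LHC \cite{atlas,cms} behaves as this choice predicts. Nothing in the gauge principle fixes the number of scalars, however. Dark matter, neutrino masses and the baryon asymmetry have all motivated additional doublets, singlets or larger multiplets.

Every such extension that contains a new non-singlet multiplet also contains charged scalars, and their observation would establish physics beyond the SM. A search is most informative when theory says how heavy the particle can be. For the SM Higgs boson, perturbative unitarity supplied this information long before the discovery \cite{lqt}. A charged Higgs boson $H^\pm$ can in general be arbitrarily heavy \cite{decoupling}, but not if it couples through the $W$ boson to a light neutral scalar. Since the field content is unknown, it is useful to have this limit in a form that does not depend on it.

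\section{Extended Higgs Sectors and Benchmarking}
The 2HDM is the usual setting for charged Higgs studies, and Ref.~\cite{branco} reviews it. Ahmed \emph{et al.} \cite{source} examined its Type-III and Type-IV versions at the Future Circular Collider (FCC-hh), in the alignment limit and for two benchmark points:
\begin{equation}
\text{BP1:}\ \ \mc=m_H,\ \ m_A=100\ \text{GeV};\qquad
\text{BP2:}\ \ \mc=m_H=m_A .
\end{equation}
They quoted an upper limit on $\mc$ in the range 200--1000 GeV and identified $H^-\to b\bar t$ and $H^-\to W^-A$ as the leading channels. The unitarity conditions of the 2HDM are well known \cite{kkt,aan,gi,ky}, and its bosonic decay modes have been studied in \cite{kns,lss,akms}.

Some results exist for larger sectors. Sum rules and unitarity bounds for $N$ doublets are given in \cite{bento}. In the 2HDM with a singlet pseudoscalar (2HDM+$a$), Gon\c{c}alves, Machado and No \cite{gmn} used unitarity to relate the heavy masses to the mixing angle, for a purely cubic portal. Quartic portals were included in \cite{bhk,abe,ahk}, and charged Higgs benchmarks were proposed recently in \cite{bench}. These analyses refer to a specified field content, and Ref.~\cite{ahk} explicitly leaves the global minimum aside. For arbitrary multiplets there are the bounds on light neutral scalars of Langacker and Weldon \cite{lw}, Weldon \cite{weldon}, and Comelli and Espinosa \cite{ce}, and the sum rules of \cite{ghw,gmpu}. However, we know of no limit on the $H^\pm$--$A$ splitting that covers all renormalizable sectors, and of no optimal one for sectors with singlets.

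This study provides both. Under the two conditions stated in Sec.~\ref{sec:background}, every physical charged scalar $H^\pm$ and every physical neutral scalar $A$ obey
\begin{equation}
c\,|\mc-m_A|\le Kv ,
\label{main}
\end{equation}
where $c$ is normalized to one for the 2HDM pseudoscalar and $K$ is listed in Table~\ref{tab:K}. The state $A$ need not have definite CP. No assumption is made about the Yukawa type or the masses of the other scalars. Numbers are evaluated for $v=246.22$ GeV and $m_h=125.1$ GeV and rounded to the nearest GeV.

\begin{table}[ht]
\centering
\def\arraystretch{1.6}
\begin{tabular}{||l|c|c||}\hline\hline
\textbf{Scalar sector} & $K^2$ & $Kv$ \textbf{(GeV)}\\\hline
Doublets and singlets, aligned & $4\pi\sqrt{1-7m_h^2/(24\pi v^2)}$ & 868\\\hline
Doublets and singlets, any mixing & $4\pi$ & 873\\\hline
Any multiplets, aligned & $4\pi+\sqrt{2\pi/3}\;m_h/v$ & 898\\\hline
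Any multiplets, any mixing & $\frac{2\pi}{3}\,(6+2\sqrt3-\sqrt6)$ & 944\\\hline\hline
\end{tabular}
\caption{The constant in Eq.~(\ref{main}). The first row is optimal for every $m_A$. The second row is the optimal constant that does not depend on $m_h$.}
\label{tab:K}
\end{table}

\section{Background Phenomenology}
\label{sec:background}
We collect all scalars into a real vector $\phi$. The Lagrangian is
\begin{equation}
\mathcal L=\tfrac12\big|(\partial_\mu+gW^a_\mu T_a+g'B_\mu Y)\phi\big|^2-V(\phi),
\end{equation}
where the generators are real antisymmetric matrices and $V$ is a gauge-invariant polynomial of degree at most four. The vacuum $u$ is annihilated by $Q=T_3+Y$, and $v=2m_W/g=2|T_1u|$. Around the vacuum,
\begin{equation}
V(u+x)-V(u)=\tfrac12\,x\cdot\M^2x+\tfrac16\,G(x,x,x)+\tfrac1{24}\,\lambda(x,x,x,x).
\end{equation}
The symmetric tensors $\M^2$ and $G$ are invariant under electromagnetism, while $\lambda$ is invariant under the whole gauge group. We abbreviate $\lambda_x=\lambda(x,x,x,x)$ and $\lambda_{xy}=\lambda(x,x,y,y)$.

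The first condition is absolute stability,
\begin{equation}
V(\phi)\ge V(u)\quad\text{for all }\phi .
\label{stab}
\end{equation}
It implies that $\M^2$ has a non-negative square root $\M$ and that $\lambda_x\ge0$ for all $x$.

The second condition is the standard unitarity requirement $|a_0|\le\frac12$ on two-scalar scattering at high energy, with gauge and Yukawa couplings neglected \cite{lqt,gi,abe}. Two-particle states correspond to symmetric matrices $X$ with squared norm $\tr X^2$, and $-16\pi a_0$ is the bilinear form
\begin{equation}
\langle X,X'\rangle=\tfrac12\lambda_{ijkl}X_{ij}X'_{kl}.
\end{equation}
The condition therefore reads
\begin{equation}
|\langle X,X\rangle|\le\Lambda\,\tr X^2,\qquad \Lambda=8\pi .
\label{unit}
\end{equation}
In the SM it gives the familiar $3m_h^2/v^2\le8\pi$.

For orthonormal vectors $x$ and $y$, the two conditions imply
\begin{equation}
0\le\lambda_x\le2\Lambda,\qquad
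-\tfrac13\sqrt{\lambda_x\lambda_y}\le\lambda_{xy}\le\Lambda .
\label{basic}
\end{equation}
The upper bounds follow from $X=xx^T$ and $X=xy^T+yx^T$. The lower bound on $\lambda_{xy}$ holds because the average of $\lambda_{x+\tau y}$ and $\lambda_{x-\tau y}$, namely $\lambda_x+6\tau^2\lambda_{xy}+\tau^4\lambda_y$, is non-negative for all $\tau$.

\section{Charged Higgs Couplings}
\subsection{Gauge bosons}
Neutral fields satisfy $Qx=0$, and singly charged fields satisfy $Q^2z=-z$. A charged pair $H^\pm$ is a real plane spanned by mass eigenvectors $k$ and $Qk$, orthogonal to the Goldstone directions. Let $P$ project on this plane, and let $e$ be the unit vector of $A$. We define
\begin{equation}
c=2\,|PT_1e| ,
\end{equation}
and choose the unit vector $k$ along $PT_1e$, so that $k\cdot T_1e=c/2$. The kinetic term then gives an $H^\pm W^\mp A$ vertex of magnitude $\frac12gc\,(p_{H}+p_A)^\mu$. The 2HDM pseudoscalar has $c=1$. The light state of the 2HDM+$a$ has $c=|\sin\theta|$, where $\theta$ is the doublet-singlet mixing angle.

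\subsection{Goldstone bosons}
Gauge invariance means $\nabla V\cdot T\phi=0$ for every generator $T$. Differentiating at $u$ gives the known identities \cite{weldon,gp}
\begin{align}
\M^2Tu&=0,\\
G(Tu,x,y)&=-Tx\cdot\M^2y-x\cdot\M^2Ty,\\
\lambda(Tu,x,y,z)&=-G(Tx,y,z)-G(x,Ty,z)-G(x,y,Tz).
\end{align}
For the charged Goldstone direction $w=2T_1u/v$, which is a unit vector, they yield
\begin{equation}
G(w,e,k)=-\frac{c\,(\mc^2-m_A^2)}{v},\qquad G(w,w,w)=0,\qquad
\lambda_w=\frac{48}{v^4}\,|\M T_1^2u|^2 .
\label{ward}
\end{equation}
A mass eigenstate $e_j$ couples to $W^1W^1$ with strength $\kappa_j=-4\,e_j\cdot T_1^2u/v$ relative to the SM Higgs, so $\lambda_w=3\sum_j\kappa_j^2m_j^2/v^2$. By alignment we mean that $h$ has the SM coupling to $W$ pairs and that no other physical scalar couples to them. In that case
\begin{equation}
\lambda_w=\frac{3m_h^2}{v^2},\qquad \omega\equiv\frac{\lambda_w}{\Lambda}=0.03081 .
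\label{align}
\end{equation}

\subsection{Limit on the cubic coupling}
A large cubic coupling produces a deeper minimum. This idea is familiar from bounds on supersymmetric trilinear terms \cite{fjr} and from \cite{lw}. Here we apply it to the Goldstone vertex in Eq.~(\ref{ward}).

Let $x$ be neutral, let $z$ be singly charged and orthogonal to $w$, and suppose that $r=x+z$ is a unit vector. Charge conservation gives
\begin{equation}
|\M r|^2=|\M x|^2+|\M z|^2,\qquad G(w,r,r)=2G(w,x,z).
\end{equation}
For $s>0$ and real $\tau$, we average Eq.~(\ref{stab}) over the two points $\phi=u+\tau(w\pm\sqrt s\,r)$. The terms odd in $r$ cancel. Using $\M^2w=0$ and $G(w,w,w)=0$, and dividing by $\tau^2$, we obtain
\begin{equation}
\frac s2\,|\M r|^2+s\tau\,G(w,x,z)+\frac{\tau^2}{24}L(s)\ge0,\qquad
L(s)=s^2\lambda_r+6s\lambda_{rw}+\lambda_w .
\label{Ls}
\end{equation}
Here $L(s)$ is the average of $\lambda_\xi$ over $\xi=\sqrt s\,r\pm w$. The discriminant in $\tau$ cannot be positive, and hence
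\begin{equation}
G(w,x,z)^2\le F(r)\,|\M r|^2,\qquad
F(r)=\inf_{s>0}\frac{L(s)}{12s}=\frac{\lambda_{rw}}2+\frac{\sqrt{\lambda_r\lambda_w}}6 .
\label{Fdef}
\end{equation}

Suppose now that $F(r)\le K^2$ for all unit vectors $r$ in the plane of $x$ and $z$. By homogeneity,
\begin{equation}
G(w,x,z)^2\le K^2\big(|\M x|^2+|\M z|^2\big)\big(|x|^2+|z|^2\big)
\end{equation}
for any normalization of $x$ and $z$. The rescaling $x\to tx$, $z\to z/t$ leaves the left side unchanged. Taking the infimum of the right side over $t$ gives
\begin{equation}
|G(w,x,z)|\le K\big(|\M x|\,|z|+|x|\,|\M z|\big).
\label{master}
\end{equation}
With $x=e$ and $z=k$, this is $c\,|\mc^2-m_A^2|\le Kv\,(\mc+m_A)$, which is Eq.~(\ref{main}).

All mass terms and cubic couplings have now been eliminated. It remains to bound $F(r)$, which involves only quartic couplings.

\section{Results and Discussions}
\subsection{Mass Limit for Arbitrary Multiplets}
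Electromagnetic invariance is enough here. Let $\xi=\xi_0+\xi_1$ have a neutral part and a singly charged part, with $a=|\xi_0|^2$ and $b=|\xi_1|^2$. The vector $\xi_1'=Q\xi_1$ is orthogonal to $\xi_1$ and has the same length. Invariance under $e^{\alpha Q}$ gives
\begin{equation}
\lambda_\xi=\lambda_{\xi_0}+6\lambda_{\xi_0\xi_1}+\lambda_{\xi_1},\quad
\lambda_{\xi_1'}=\lambda_{\xi_1}=3\lambda_{\xi_1\xi_1'},\quad
\lambda_{\xi_0\xi_1'}=\lambda_{\xi_0\xi_1}.
\end{equation}
For the state $X=\sqrt2\,\xi_0\xi_0^T+\frac{\sqrt3}2(\xi_1\xi_1^T+\xi_1'\xi_1'^T)$, Eq.~(\ref{unit}) becomes
\begin{equation}
\lambda_{\xi_0}+\sqrt6\,\lambda_{\xi_0\xi_1}+\lambda_{\xi_1}\le\Lambda\big(2a^2+\tfrac32b^2\big).
\end{equation}
Adding $6-\sqrt6$ times the inequality $\lambda_{\xi_0\xi_1}\le\Lambda ab$, we find
\begin{equation}
\lambda_\xi\le\Lambda\,\Phi(a,b),\qquad \Phi(a,b)=2a^2+(6-\sqrt6)\,ab+\tfrac32b^2 .
\end{equation}
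For $\xi=\sqrt s\,r\pm w$ we have $a=s|x|^2\le s$ and $a+b=s+1$. Since $(\partial_a-\partial_b)\Phi=(\sqrt6-2)a+(3-\sqrt6)b\ge0$, it follows that
\begin{equation}
L(s)\le\Lambda\,\Phi(s,1)=\Lambda\big[2s^2+(6-\sqrt6)s+\tfrac32\big].
\label{Lgen}
\end{equation}
The choice $s=\sqrt3/2$ gives $F(r)\le\Lambda(6+2\sqrt3-\sqrt6)/12$, the last row of Table~\ref{tab:K}.

Alignment improves this because $\lambda_w$ is small. Setting $s=\sqrt{3/2}$ in Eq.~(\ref{Lgen}) and dropping $\lambda_w\ge0$ gives $\lambda_r\le\Lambda+2\sqrt6\,(\Lambda-\lambda_{rw})$. Therefore
\begin{equation}
L(s)\le\Lambda s^2+6\Lambda s+\lambda_w-(6s-2\sqrt6\,s^2)(\Lambda-\lambda_{rw}).
\end{equation}
By Eq.~(\ref{basic}), the last term can be dropped when $s\le\sqrt{3/2}$. Taking $s=\sqrt\omega$ gives
\begin{equation}
F(r)\le\frac\Lambda2+\frac{\sqrt{\Lambda\lambda_w}}6=4\pi+\sqrt{\frac{2\pi}3}\,\frac{m_h}v ,
\end{equation}
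which is the third row.

\subsection{Mass Limit for Doublets and Singlets}
We next allow any number of $SU(2)$ doublets and singlets, with any hypercharges and any mixing. Let $d$ be an arbitrary real combination of doublet fields. The matrices $2T_a$ act on such vectors as the imaginary quaternions. Thus
\begin{equation}
(d_0,d_1,d_2,d_3)=(d,\,2T_1d,\,2T_2d,\,2T_3d)
\end{equation}
are orthogonal and of equal length, and $SU(2)$ acts transitively on the spheres in their span. On this span the quartic couplings are $O(4)$ symmetric, so $\lambda_{d_i}=\lambda_d$ and $\lambda_{d_id_j}=\lambda_d/3$ for $i\ne j$. For a singlet vector $y$ we also have $\lambda_{yd_i}=\lambda_{yd}$. The state $D_d=\frac12\sum_id_id_i^T$ then satisfies
\begin{equation}
\tr D_d^2=|d|^4,\qquad \langle D_d,D_d\rangle=\lambda_d,\qquad
\langle yy^T,D_d\rangle=\lambda_{yd},\qquad \langle yy^T,yy^T\rangle=\tfrac12\lambda_y .
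\label{Dd}
\end{equation}
Couplings with an odd number of doublets vanish, and so $\lambda_{y+d}=\lambda_y+6\lambda_{yd}+\lambda_d$.

Now put $a=|y|^2$ and $b=|d|^2$, and let $\mathcal N$ be the $2\times2$ matrix of $\langle\cdot,\cdot\rangle$ on the orthonormal states $yy^T/a$ and $D_d/b$. Then
\begin{equation}
\lambda_{y+d}=\tr(\mathcal N B),\qquad
B=\begin{pmatrix}2a^2&3ab\\3ab&b^2\end{pmatrix}.
\end{equation}
The eigenvalues of $\mathcal N$ are at most $\Lambda$ in modulus, and those of $B$ have opposite signs. Bounding the trace by $\Lambda$ times the sum of the moduli of the eigenvalues of $B$, we obtain
\begin{equation}
\lambda_{y+d}\le\Lambda\sqrt{(b^2-2a^2)^2+36a^2b^2}.
\label{ds}
\end{equation}
The cases $a=0$ and $b=0$ follow directly from Eqs.~(\ref{unit}) and (\ref{Dd}).

Let $p$ be the squared length of the doublet part of $r$. Since $w$ is a doublet vector orthogonal to $r$, both vectors $\sqrt s\,r\pm w$ have $a=s(1-p)$ and $b=1+sp$. We choose $s=1/\sqrt2$. Then
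\begin{equation}
0\le b^2-2a^2=(1+s)\,p\,[2-(1-s)p]\le2(1+s)\,p,\qquad ab=s(1-\zeta),
\end{equation}
where $\zeta=(1-s)p+sp^2$ lies between $p^2$ and $1$. The argument of the square root in Eq.~(\ref{ds}) is at most
\begin{equation}
4(1+s)^2p^2+18(1-p^2)\le18=(6s)^2,
\end{equation}
because $4(1+s)^2<12$. Hence $L(s)\le6s\Lambda$ and $F(r)\le\Lambda/2=4\pi$. This is the second row of Table~\ref{tab:K}.

\subsection{Optimal Limit in the Alignment Limit}
In an aligned doublet-singlet sector, the four-dimensional span generated by $w$ consists of $h$ and the three Goldstone bosons. The state $h$ has $c=0$, and all other physical states are orthogonal to this span. We may therefore write
\begin{equation}
r=\sqrt q\,y+\sqrt p\,f,\qquad p+q=1,
\end{equation}
with a unit singlet vector $y$ and a unit doublet vector $f$ whose span is orthogonal to that of $w$. The states $yy^T$, $D_w$ and $D_f$ are then orthonormal. In this subsection quartic couplings are given in units of $\Lambda$, so $\lambda_w=\omega$ and
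\begin{equation}
\lambda_r=q^2\lambda_y+6pq\lambda_{yf}+p^2\lambda_f,\qquad
\lambda_{rw}=q\lambda_{yw}+p\lambda_{fw}.
\end{equation}

We need two facts about $N=\langle D_w,D_f\rangle=\frac18\sum_{i,j}\lambda_{w_if_j}$. First, Eq.~(\ref{Dd}) gives $\lambda_f\le1$, and Eq.~(\ref{basic}) applies to each of the sixteen terms. Together with unitarity, this gives
\begin{equation}
-\tfrac23\sqrt\omega\le N\le1 .
\label{Nb}
\end{equation}
Second, $D_{w\pm f}=D_w+D_f\pm\chi$, where $\chi$ is off-diagonal between the two spans and $\tr\chi^2=|w+f|^4-2=2$. Averaging $\lambda_{w\pm f}=\langle D_{w\pm f},D_{w\pm f}\rangle$ over the sign gives $6\lambda_{fw}=2N+\langle\chi,\chi\rangle$, and hence
\begin{equation}
\lambda_{fw}\le\tfrac13(N+1)\le\tfrac23 .
\label{fw}
\end{equation}

Consider the state
\begin{equation}
X=\sqrt2\,sq\;yy^T+\frac3{\sqrt2}\,(D_w+sp\,D_f),\qquad
\tr X^2=2s^2q^2+\tfrac92(1+s^2p^2).
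\end{equation}
Its coefficients are chosen so that every coupling of $y$ cancels in the difference
\begin{equation}
L(s)-\langle X,X\rangle=6sp\,\lambda_{fw}-9sp\,N-\tfrac72\omega-\tfrac72s^2p^2\lambda_f .
\end{equation}
Equations (\ref{unit}), (\ref{Nb}) and (\ref{fw}), with $\lambda_f\ge0$, now give
\begin{equation}
L(s)\le s^2\big(2q^2+\tfrac92p^2\big)+\tfrac12(9-7\omega)+sp\big(2+\tfrac{14}3\sqrt\omega\big).
\end{equation}
Dividing by $12s$ and minimizing over $s$, we find
\begin{equation}
F(r)\le F_*\sqrt{q^2+\tfrac94p^2}+p\big(\tfrac16+\tfrac7{18}\sqrt\omega\big),\qquad
F_*=\frac{\sqrt{9-7\omega}}6=0.4940 .
\end{equation}
The right side is convex in $p$. It equals $F_*$ at $p=0$ and is below $0.482$ at $p=0.3$, so $F(r)\le F_*$ for $p\le0.3$.

For $p\ge0.3$, Eqs.~(\ref{basic}) and (\ref{fw}) give $\lambda_{rw}\le1-p/3\le0.9$ and $\lambda_r\le2$. Equation (\ref{Fdef}) then gives
\begin{equation}
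F(r)\le0.45+\tfrac16\sqrt{2\omega}<0.492<F_* .
\end{equation}
Thus Eq.~(\ref{main}) holds with $K^2=K_*^2\equiv\Lambda F_*$, which is the first row of Table~\ref{tab:K}.

\subsection{A Potential that Reaches the Limit}
\label{sec:example}
Take two doublets $H_1$, $H_2$ and a real pseudoscalar singlet $S$, with
\begin{equation}
V=\frac12\Big[\sqrt Z\Big(H_1^\dagger H_1-\frac{v^2}2\Big)-\sigma S^2\Big]^2
+\big|MH_2-iK_*SH_1\big|^2+\frac12m_0^2S^2 .
\label{model}
\end{equation}
Here $Z=m_h^2/v^2=\omega\Lambda/3$, $\sigma=[\omega\Lambda/(27-21\omega)]^{1/2}$ and $m_0^2>0$. The potential is a sum of squares and vanishes only for $H_1^\dagger H_1=v^2/2$, $S=0$, $H_2=0$. Equation (\ref{stab}) therefore holds. The vacuum is aligned, and $\mc=m_H=M$ as in BP1.

The quartic part is
\begin{equation}
\frac Z2(H_1^\dagger H_1)^2+\frac{\lambda_P}2S^2H_1^\dagger H_1+\frac{\sigma^2}2S^4,\qquad
\lambda_P=2K_*^2-2\sqrt Z\sigma=\frac{3(1-\omega)\Lambda}{\sqrt{9-7\omega}} .
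\end{equation}
The nonzero scattering eigenvalues are $Z$ (nine times), $\lambda_P=0.981\Lambda$ (four times), and the two eigenvalues of
\begin{equation}
\begin{pmatrix}3Z&\lambda_P\\\lambda_P&6\sigma^2\end{pmatrix}.
\end{equation}
Since $(\Lambda-3Z)(\Lambda-6\sigma^2)=\lambda_P^2$, the latter are $\Lambda$ and $3Z+6\sigma^2-\Lambda$. Equation (\ref{unit}) is thus satisfied for every $M$ and $m_0$.

Let $A_0$ be the CP-odd field of $H_2$. The CP-odd mass terms are $\frac12(MA_0-K_*vS)^2+\frac12m_0^2S^2$. For any $0<m_A<M$, the combination $A=\cos\theta\,S+\sin\theta\,A_0$ is an eigenstate of mass $m_A$ if
\begin{equation}
\tan\theta=\frac{K_*vM}{M^2-m_A^2},\qquad
m_0^2=m_A^2\Big(1+\frac{K_*^2v^2}{M^2-m_A^2}\Big).
\label{theta}
\end{equation}
Its coupling is $c=\sin\theta$, and so
\begin{equation}
c\,(\mc-m_A)=K_*v\;\frac{M\cos\theta}{M+m_A}\;\longrightarrow\;K_*v\qquad(M\to\infty).
\end{equation}
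No constant smaller than $K_*$ is therefore valid, whatever the value of $m_A$. The same potential exists for arbitrarily small $m_h$, where $K_*^2\to4\pi$. This proves the optimality statement for the second row of Table~\ref{tab:K}.

\section{Decay Width and Branching Ratio}
When the channel is open, the tree-level width is \cite{branco}
\begin{equation}
\Gamma(H^\pm\to W^\pm A)=\frac{c^2\mc^3}{16\pi v^2}
\Big[(1-\epsilon^2)^2-\epsilon_W^2(2+2\epsilon^2-\epsilon_W^2)\Big]^{3/2},
\end{equation}
with $\epsilon=m_A/\mc$ and $\epsilon_W=m_W/\mc$. The bracket is at most $(1-\epsilon^2)^2$. Inserting Eq.~(\ref{main}) gives
\begin{equation}
\frac{\Gamma(H^\pm\to W^\pm A)}{\mc}\le\frac{K^2}{16\pi}\,(1+\epsilon)^3(1-\epsilon).
\label{width}
\end{equation}
For the four rows of Table~\ref{tab:K}, the prefactor is $0.247$, $0.250$, $0.265$ and $0.292$. The potential (\ref{model}) reaches $0.247$ as $M\to\infty$ at fixed $m_A$.

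The fermionic width depends on the Yukawa sector. For a coupling $\sqrt2\,\xi_tm_t/v$ and negligible bottom Yukawa coupling, it is
\begin{equation}
\Gamma(H^-\to b\bar t)=\frac{3\xi_t^2m_t^2\,\mc}{8\pi v^2}\Big(1-\frac{m_t^2}{\mc^2}\Big)^2,
\end{equation}
with $\xi_t=\cot\beta$ in the four standard types. For a heavy charged Higgs and fixed $m_A$, the largest ratio of branching fractions in aligned doublet-singlet sectors is therefore
\begin{equation}
\frac{\mathrm{BR}(W^-A)}{\mathrm{BR}(b\bar t)}\;\longrightarrow\;\frac{K_*^2v^2}{6\,\xi_t^2m_t^2}=\frac{4.2}{\xi_t^2},
\end{equation}
where we used $m_t=172.5$ GeV. In the 2HDM the Goldstone vertex is $v$ times a combination of quartic couplings, so this ratio must eventually fall with $\mc$. With one singlet it need not fall. The priority given to the $W^-A$ channel in \cite{source} thus extends to the multi-TeV masses of interest at the FCC-hh.

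\section{Comparative Results}
We first return to the benchmark points. In BP2 the $W^\pm A$ channel is closed and the decoupling limit \cite{decoupling} is allowed, so unitarity and stability give no mass limit.

For BP1 in the CP-conserving 2HDM, the known eigenvalues $\lambda_3-\lambda_4$ and $\lambda_3+2\lambda_4-3\lambda_5$ \cite{gi}, taken in the Higgs basis, already imply
\begin{equation}
\mc^2-m_A^2=\tfrac12(\lambda_5-\lambda_4)v^2\le\tfrac{8\pi}3v^2 ,
\end{equation}
that is, $\mc\le720$ GeV. We do not improve this number. What is new is that a limit of the same size survives the addition of any scalars. With $c=1$ and $m_A=100$ GeV, the third row of Table~\ref{tab:K} gives
\begin{equation}
\mc\le998\ \text{GeV}
\label{tev}
\end{equation}
in every aligned renormalizable Higgs sector.

The same conclusion holds when the coupling of $A$ is shared among several charged states. Let these have masses $m_n$, couplings $c_n$ and unit vectors $k_n$, and use $x=e$, $z=\sum_nc_nk_n$ in Eq.~(\ref{master}). The result is
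\begin{equation}
c_{\rm tot}\,|\bar m-m_A|\le Kv,\qquad
c_{\rm tot}^2=\sum_nc_n^2,\qquad
\bar m^2=\frac{\sum_nc_n^2m_n^2}{c_{\rm tot}^2}.
\end{equation}
If $A$ does not couple to $W$ pairs, then $T_1e$ has no Goldstone component. Hence $c_{\rm tot}^2=4|T_1e|^2$, which is the expectation value of $2[j(j+1)-j_3^2]$ in the state $A$, where $j$ is the weak isospin. This is at least one if $A$ has no singlet admixture. In an aligned sector, such a scalar always has a singly charged partner of mass at most $m_A+898$ GeV.

For a mostly singlet $A$, Eq.~(\ref{main}) is best read as a limit on the mixing. Table~\ref{tab:c} compares it with Eq.~(\ref{theta}). The largest allowed coupling lies between the two rows, which differ by less than $8\%$ from 3 TeV upward. The upper row applies to the aligned 2HDM+$a$ for all choices of its cubic and quartic couplings.

\begin{table}[ht]
\centering
\def\arraystretch{1.6}
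\begin{tabular}{||l|c|c|c|c||}\hline\hline
$\mc$ \textbf{(TeV)} & 2 & 3 & 5 & 10\\\hline
Upper limit on $c$, Eq.~(\ref{main}) & 0.457 & 0.299 & 0.177 & 0.088\\\hline
Value of $c$ for the potential (\ref{model}) & 0.399 & 0.278 & 0.171 & 0.086\\\hline\hline
\end{tabular}
\caption{The $H^\pm W^\mp A$ coupling in aligned doublet-singlet sectors for $m_A=100$ GeV, evaluated from the closed formulas.}
\label{tab:c}
\end{table}

\section{Conclusion}
The upper limit on the charged Higgs mass associated with a light neutral scalar has been extended from 2HDM benchmark points to all renormalizable Higgs sectors. A Ward identity turns the mass splitting into a cubic coupling, vacuum stability bounds this coupling by quartic ones, and unitarity bounds the quartic couplings. For aligned doublets and singlets the result is $c\,|\mc-m_A|\le868$ GeV, with an optimal constant. For aligned sectors with arbitrary multiplets the optimal constant is not determined exactly, but it lies between 868 and 898 GeV.

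The analysis is at tree level and does not cover metastable vacua. Optimality refers to the two conditions (\ref{stab}) and (\ref{unit}), and it is approached as $c\to0$. Unitarity at finite energy \cite{gs} or experimental data may exclude the extremal potential, which would leave the upper limits valid. No collider simulation has been performed. If the FCC-hh measured a coupling and two masses that clearly violate Eq.~(\ref{main}), no stable and weakly coupled renormalizable scalar sector could account for them.

\end{document}
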